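# Quasipositive pretzels without braidzels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single move on weighted plane graphs gives a short proof of Rudolph's characterization of quasipositive pretzel surfaces.

## §1. Introduction

A *pretzel surface* $P(t_1,\dots,t_k)$ (see §2) consists of two disks joined by $k$ parallel bands, the $i$th of which makes $t_i$ half-twists. A Seifert surface is *quasipositive* (see §3) if it can be reached from a disk by plumbing positive Hopf annuli and taking $\pi_1$-injective subsurfaces.

**Theorem** (Rudolph). *Let $t_1,\dots,t_k$ be integers of the same parity. With either orientation, $P(t_1,\dots,t_k)$ is quasipositive if and only if $t_i+t_j<0$ whenever $i\ne j$.*

The proof in §4 rests on one observation: the move
$$(t_1,t_2,\dots,t_k)\longmapsto(t_1+1,\,t_2-1,\dots,t_k-1)$$
can be carried out by doubling a half-twisted band several times and then cutting up a disk. The same move, made at an auxiliary vertex, lowers any one $t_j$ by $2$. These two operations lead from $P(-1,\dots,-1)$ to every pretzel surface satisfying the inequalities. Sufficiency is thus obtained from the definition, with no theorem quoted. Necessity follows in the usual way from Bennequin's inequality.

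Rudolph treated three odd parameters in [6] and the general case in [8]. His proof passes to the larger class of braidzels. It uses a calculus of braidzel isotopies, a separate argument for pretzels with positive diagrams, and an induction on positive braid words by handle slides. None of these is needed here. Feller, Lewark, and Lobb [3, Theorem B] later characterized all quasipositive canonical Seifert surfaces by an induction over Seifert graphs, and recovered Rudolph's criterion for odd pretzel knots. For strongly quasipositive pretzel knots in general, see [9].

The closest earlier work is [3]. Doubling and splitting both occur in its §1, where the inverse of splitting is illustrated on a three-band pretzel. The contribution of this note is to combine them into a move (2.2) that changes the weights but not the graph, so that the induction over graphs is replaced by a few lines of arithmetic.

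## §2. Weighted plane graphs

A *graph* will be a finite, connected, loopless graph $G$ embedded in the plane $\{z=0\}\subset\mathbb R^3\subset S^3$, with an integer *weight* $w(e)$ on each edge. Multiple edges are allowed. A regular neighborhood of $G$ in the plane has a disk for each vertex and a band for each edge. Giving the band of each edge $e$ exactly $w(e)$ right-handed half-twists about $e$ produces a surface $F(G)$.

If $G$ has two vertices and $k$ edges, with weights $t_1,\dots,t_k$ from left to right, then $F(G)=:P(t_1,\dots,t_k)$. This surface is orientable exactly when the $t_i$ have the same parity. Signs are as in [8]: for $a+b$ even, the core of the unknotted annulus $P(a,b)$ has Seifert self-linking $(a+b)/2$.

The following *neutral* operations plainly preserve the isotopy type of $F(G)$:

- (2.1.1) an isotopy of $G$ in the plane;
- (2.1.2) subdividing an edge of weight $a+b$ into edges of weights $a$ and $b$ or, inversely, erasing a bivalent vertex;
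- (2.1.3) adding or removing a pendant edge of any weight.

Two other operations change the surface. *Doubling* replaces an edge of weight $-1$ by two adjacent parallel edges, each of weight $-1$. *Splitting* detaches two consecutive edges from a vertex and joins them at a new bivalent vertex. Splitting is used only when the graph stays connected.

Let $v$ be a vertex of valence at least $2$, and let $e$ be an edge at $v$. The *shift at $v$ toward $e$* adds $1$ to the weight of $e$ and subtracts $1$ from the weight of every other edge at $v$.

**2.2. Lemma.** *A shift is a composition of doublings, splittings, and neutral operations.*

```
    |a          |a+1          |a+1           |a+1           |a+1
    |           o v'          o              o              |
    |           |-1       -1 ( ) -1      -1 / \ -1          |
    o v         o v           o            o   o            o
  b/ \c       b/ \c         b/ \c        b/     \c      b-1/ \c-1

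            subdivide       double         split          erase
```

*Figure 1. A shift at a trivalent vertex.*

*Proof.* Let $e,e_1,\dots,e_r$ be the edges at $v$, in counterclockwise order. Subdivide $e$ at a point $v'$ close to $v$, giving $vv'$ weight $-1$ and the rest of $e$ weight $w(e)+1$. By $r-1$ doublings, replace $vv'$ with $r$ parallel edges $f_j$ of weight $-1$. Number them so that the counterclockwise order at $v$ is
$$f_r,\dots,f_2,f_1,\;e_1,e_2,\dots,e_r .$$
Split off the consecutive pair $f_1,e_1$. Now $f_2,e_2$ are consecutive and can be split off in turn, and so on. After $r-1$ splittings, $v$ has become $r$ bivalent vertices. Erase them, so that $f_j\cup e_j$ becomes a single edge of weight $w(e_j)-1$ ending at $v'$.

The graph has been altered only in a small disk about $v$. There it is again a star with the same $r+1$ ends, so an isotopy of that disk returns it to its original position. ∎

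**2.3. Corollary.** *Lowering the weight of one edge by $2$ is also such a composition.*

*Proof.* Subdivide the edge, of weight $a$, into edges of weights $a$ and $0$, and add a pendant edge at the new vertex. The shift at that vertex toward the pendant edge changes the two weights to $a-1$ and $-1$. Remove the pendant edge and erase the vertex. ∎

## §3. Plumbing, cutting, and quasipositivity

A *Seifert surface* is a compact oriented surface in $S^3$, possibly disconnected, with no closed component. A *positive Hopf annulus* is a Seifert surface isotopic to $P(-1,-1)$.

Let $\alpha$ be a proper arc on a Seifert surface $S$, with rectangular neighborhood $C\subset S$. Let $B$ be a $3$-ball on the positive side of $S$ with $B\cap S=C$. Attach a band $h\subset B$ to the two sides of $C$ that lie in $\partial S$, so that $C\cup h$ is a positive Hopf annulus. The passage from $S$ to $S\cup h$ is *positive Hopf plumbing along $\alpha$*.

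A subsurface $T\subset S$ is *$\pi_1$-injective* if each simple closed curve in $T$ that bounds a disk in $S$ also bounds one in $T$. Following [8], the *quasipositive* surfaces form the smallest class that contains the disk and is closed under isotopy, positive Hopf plumbing, and passage to $\pi_1$-injective subsurfaces.

Each operation of §2, and the deletion of an edge, carries an orientation of $F(G)$ to an orientation of the new surface. That orientation is always understood.

**3.1. Lemma.** *Splitting and edge deletion preserve quasipositivity of $F(G)$.*

*Proof.* Up to isotopy, each cuts $F(G)$ along a proper arc: a chord of a vertex disk, or a cross-cut of a band. The arc reaches $\partial F(G)$, so if it misses an interior simple closed curve, it also misses any disk in $F(G)$ bounded by that curve. Hence the cut surface is $\pi_1$-injective. ∎

The next fact is well known (see, for instance, [3, §1]). A proof in coordinates is included for completeness.

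**3.2. Lemma.** *Doubling changes an oriented surface $F(G)$ by a positive Hopf plumbing, up to isotopy.*

*Proof.* Let $e$ have weight $-1$. Choose coordinates near the middle of $e$, with $G$ still in $\{z=0\}$, so that $e$ runs along the $y$-axis and its band is flat except for the half-twist
$$H=\{(s\sin y,\;y,\;-s\cos y): |s|\le1,\ |y|\le\pi/2\}.$$
Let $\alpha$ be the vertical segment $H\cap\{y=0\}$. Rotating the coordinates through $\pi$ about the $y$-axis if necessary, assume that the positive side of $H$ along $\alpha$ faces $x>0$.

For $0\le u\le\pi/2$, let $\gamma_u$ be the polygonal arc with successive vertices
$$(\sin u,\,u,\,-\cos u),\quad(2,\,u,\,-\cos u),\quad(2,\,-u,\,\cos u),\quad(\sin u,\,-u,\,\cos u).$$
Its endpoints lie on $\partial F(G)$. It meets the surface nowhere else, because $x\le|\sin y|$ on $H$.

The curve $\alpha\cup\gamma_0$ bounds a rectangle in $\{y=0\}$ that meets $F(G)$ only in $\alpha$. Thicken this rectangle to a ball $B$, and plumb along $\alpha$ using a suitably twisted band $h\subset B$ with core $\gamma_0$. Now move $h$ by sliding its feet along the boundary, so that its core runs through the arcs $\gamma_u$. The last arc $\gamma_{\pi/2}$ lies in the plane of $G$, alongside $e$. So the plumbed surface is isotopic to $F(G')$, where $G'$ has one new edge, adjacent and parallel to $e$, of some weight $n$.

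During this isotopy, $h$ and the band of $e$ form an annulus. It begins as a positive Hopf annulus and ends as $P(-1,n)$. Comparing self-linking numbers gives $n=-1$. ∎

One published result is needed, for necessity only.

**3.3. Proposition** ([2], [5], [7]). *If $S$ is quasipositive and $S'$ is a Seifert surface with the same oriented boundary, then $\chi(S')\le\chi(S)$.*

Indeed, by [5] and [7], $S$ is isotopic to a braided surface with some number $n$ of disks and $c$ of bands, all positive. Its boundary is then a closed $n$-string braid of exponent sum $c$. Bennequin's inequality [2] says that every Seifert surface of such a closed braid has Euler characteristic at most $n-c$, and $n-c=\chi(S)$.

## §4. The quasipositive pretzel surfaces

**4.1. Proposition.** *If $F(G)$ is quasipositive, it remains so after any shift, and after any weight is lowered by $2$.*

*Proof.* Combine 2.2 and 2.3 with 3.1 and 3.2. ∎

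**4.2. Theorem.** *Let $t_1,\dots,t_k$ have the same parity. With either orientation, $P(t_1,\dots,t_k)$ is quasipositive if and only if $t_i+t_j<0$ whenever $i\ne j$.*

*Proof.* For $k=1$ the surface is a disk, so let $k\ge2$.

Suppose the inequalities hold, and let $t_i$ be a largest weight. There is an integer $m\ge-1$, of the same parity as the weights, with
$$t_i\le m,\qquad t_j\le-m-2\quad(j\ne i).$$
If $t_i\ge-1$, take $m=t_i$, which works because each $t_i+t_j$ is even and negative. Otherwise all the weights are at most $-2$, and whichever of $0,-1$ has the right parity will do.

Start with the disk $P(-1)$. Doubling $k-1$ times gives $P(-1,\dots,-1)$. Next make $m+1$ shifts at one vertex toward the $i$th edge. That edge now has weight $m$, and every other edge has weight $-m-2$. Finally, lower the weights in steps of $2$ until they are $t_1,\dots,t_k$. By 3.2 and 4.1 the result is quasipositive. The two orientations of the initial disk give the two orientations of $P(t_1,\dots,t_k)$.

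Conversely, suppose $P(t_1,\dots,t_k)$ is quasipositive and $t_i+t_j\ge0$ for some $i<j$. Delete the other edges and lower $t_j$ to $-t_i$. By 3.1 and 4.1, $P(t_i,-t_i)$ is quasipositive. This is an untwisted unknotted annulus, so it has Euler characteristic $0$, while its boundary also bounds two disjoint disks. That contradicts 3.3. ∎

*Remarks.* (1) For Rudolph's example $P(3,-5,-7)$, the construction reads
$$(-1,-1,-1)\to(0,-2,-2)\to(1,-3,-3)\to(2,-4,-4)\to(3,-5,-5)\to(3,-5,-7).$$

(2) The second assertion of 4.1 is a case of Rudolph's Twist Insertion Lemma (see [8, §4]), obtained here from the first. The reduction of necessity to two-band annuli is also his. The shift may be compared with the vertex stabilization of Legendrian graphs introduced by Lambert-Cole and O'Donnol [4].

(3) Some input like 3.3 is to be expected in any proof of necessity. The ribbon of a Legendrian unknot with Thurston–Bennequin number $0$ would be a copy of $P(0,0)$, and it would be quasipositive by [1, Theorem 2.2]. So the case $k=2$ already implies Bennequin's theorem that the standard contact structure is tight.

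## References

[1] S. Baader and M. Ishikawa, *Legendrian graphs and quasipositive diagrams*, Ann. Fac. Sci. Toulouse Math. (6) **18** (2009), 285–305; arXiv:math/0609592.

[2] D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque **107–108** (1983), 87–161.

[3] P. Feller, L. Lewark, and A. Lobb, *Almost positive links are strongly quasipositive*, Math. Ann. **385** (2023), 481–510; arXiv:1809.06692.

[4] P. Lambert-Cole and D. O'Donnol, *Planar Legendrian Θ-graphs*, arXiv:1606.00486.

[5] L. Rudolph, *A characterization of quasipositive Seifert surfaces (Constructions of quasipositive knots and links, III)*, Topology **31** (1992), 231–237.

[6] L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. **29** (1993), 51–59.

[7] L. Rudolph, *Quasipositive plumbing (Constructions of quasipositive knots and links, V)*, Proc. Amer. Math. Soc. **126** (1998), 257–267.

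[8] L. Rudolph, *Quasipositive pretzels*, Topology Appl. **115** (2001), 115–123; arXiv:math/9908028.

[9] A. Stoimenow, *Realizing strongly quasipositive links and Bennequin surfaces*, Publ. Res. Inst. Math. Sci. **62** (2026), 245–339.
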